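\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,slashed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\rR}{\mathbb R}
\newcommand{\rS}{\mathbb S}
\newcommand{\rD}{\mathcal D}
\newcommand{\rC}{\mathcal C}
\newcommand{\rI}{\mathcal I^+}
\newcommand{\rJ}{\mathcal J}
\newcommand{\rN}{\mathcal N}
\newcommand{\rM}{\mathcal M}
\newcommand{\En}{\mathfrak E}
\newcommand{\Ab}{\underline{\mathcal A}}
\newcommand{\ab}{\underline\alpha}
\newcommand{\Lb}{\underline L}
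\newcommand{\q}{\mathbf q_0}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Part}[2]{\smallskip\noindent{\bfseries Part #1:} #2.\par}

\title[MKG equation with scattering data]{A short proof of scattering from null infinity for the Maxwell-Klein-Gordon equation with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai, Mei, Wei and Yang proved that a sufficiently localized radiation field, of any size and any charge, is attained by a global solution of the Maxwell-Klein-Gordon system in $\rR^{1+3}$, and they bounded the weighted energy of this solution on $\{t=0\}$. We give a shorter proof of their existence, uniqueness and decay statements. On the Einstein cylinder, the Coulomb field and the nonlinear terms all act as inverse square potentials centered at spatial infinity. A single weighted energy inequality absorbs such potentials whatever their size. The argument also removes the loss of decay in the original estimate.
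\end{abstract}

\keywords{Maxwell-Klein-Gordon system; Characteristic initial value problem; Scattering}
\maketitle

\section{Introduction}

On Minkowski space $(\rR^{1+3},\mathbf m)$, with $\mathbf m=\mathrm{diag}(-1,1,1,1)$, a complex scalar field $\phi$ couples to a real $1$-form $A$ through $D=\partial+iA$. With $F=dA$, the Maxwell-Klein-Gordon (MKG) system is
\begin{equation}\label{MKG}
\partial^\mu F_{\mu\nu}=-J_\nu:=-\Im(\phi\,\overline{D_\nu\phi}),\qquad \square_A\phi:=D^\mu D_\mu\phi=0 .
\end{equation}
It is invariant under the gauge transformations $(A,\phi)\mapsto(A-d\xi,e^{i\xi}\phi)$. The total charge $\q=\frac1{4\pi}\int_{\rR^3}J_0\,dx$ is conserved, and it gives $F$ the Coulomb tail $\q r^{-2}dt\wedge dr$.

The Cauchy problem has global solutions \cite{EM,KM}. They decay like linear waves, by \cite{LS} for small data and by \cite{YY} for large data, and so they have a radiation field on future null infinity $\rI$. The converse problem is to recover a solution from its radiation field. For large data it was solved by Dai-Mei-Wei-Yang \cite{DMWY}. This paper gives a simpler proof of both main theorems of that work.

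\subsection{Statement of the main results}
Let $r=|x|$, $\omega=x/r$, $u=\frac{t-r}2$, $v=\frac{t+r}2$, $\Lb=\partial_u$ and $L=\partial_v$. Put $\ab_j=F(\Lb,e_j)$, where $e_1,e_2$ is an orthonormal frame tangent to the spheres. By a solution of \eqref{MKG} we mean a pair $(A,\phi)$ with $A$ continuous and $\phi,D\phi,F\in C^0\cap H^1_{loc}$. Gauge functions are of class $C^1$.

The scattering data on $\rI=\rR_u\times\rS^2$ are a $u$-dependent $1$-form $\Ab$ on $\rS^2$ and a complex function $\Phi$. They determine a connection $B$ on $\rI$ up to gauge, and we use the representative
\[
B=-\int_u^\infty\Ab\,du',\qquad D_u=\partial_u,\quad D_\omega=\partial_\omega+iB .
\]
A solution \emph{scatters to} $(\Ab,\Phi)$ if, as $v\to\infty$,
\begin{equation}\label{rad}
(r\ab,r\phi)\to(\Ab,\Phi)\ \text{ pointwise},\qquad A|_{\{v=\mathrm{const}\}}\to B\ \text{ in }L^1_{loc}(\rR\times\rS^2).
\end{equation}
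The last limit concerns the pullback of $A$ to the cones. It spells out the convention of \cite{DMWY} that $B$ is the limit of $A$, without which the phase of $\Phi$ has no meaning. The norms of \cite{DMWY} are
\[
\|(\Ab,\Phi)\|_{S\!N_U}^2=\int_U^\infty\langle u\rangle^4I\,du,\qquad
\mathcal E_\varepsilon=\|(\Ab,\Phi)\|_{S\!N_0}^2+\int_{-\infty}^0\langle u\rangle^{-\varepsilon}I\,du,
\]
where $\langle u\rangle=\sqrt{1+u^2}$ and
\[
I(u)=\sum_{\substack{n\le2\\|\beta|\le6-2n}}\langle u\rangle^{2+2n}\|\partial_u^n\partial_\omega^\beta\Ab\|_{L^2(\rS^2)}^2
+\sum_{\substack{n\le3\\|\beta|\le7-2\max\{n,1\}}}\langle u\rangle^{2n}\|D_u^nD_\omega^\beta\Phi\|_{L^2(\rS^2)}^2 .
\]
We write $S\!N_U'$ for the same norm on the cone $\{v=\mathrm{const},\ U\le u\le v\}$, formed with the covariant derivatives of the solution.

\begin{theorem}\label{T1}
Suppose that $\|(\Ab,\Phi)\|_{S\!N_U}<\infty$ for every $U\in\rR$. Then \eqref{MKG} has a solution on $\rR^{1+3}$ which scatters to $(\Ab,\Phi)$, and the limits \eqref{rad} are locally uniform. Every solution which scatters to the same data and satisfies
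\begin{equation}\label{uniq}
\liminf_{v\to\infty}\|(r\ab,r\phi)\|_{S\!N_U'}<\infty\qquad\text{for every }U
\end{equation}
is gauge equivalent to this one.
\end{theorem}

The quantitative result uses the compatibility condition
\begin{equation}\label{comp}
\int_\rR\big(\Im(\Phi\overline{D_u\Phi})-\dv\Ab\big)\,du\equiv\q,\qquad\int_\rR\curl\Ab\,du\equiv0\qquad\text{on }\rS^2,
\end{equation}
in which $\q$ is a constant, and $\dv$, $\curl$ are the operators of the unit sphere.

\begin{theorem}\label{T2}
Suppose that \eqref{comp} holds and that $\mathcal E_\varepsilon<\infty$ for some $0\le\varepsilon<1$. Put $\mathring F=F-\q r^{-2}\mathbf 1_{\{u\le-1\}}dt\wedge dr$. Then the solution of Theorem \ref{T1} has total charge $\q$, and on $\{t=0\}$
\begin{equation}\label{main}
\sum_{|\beta|\le2}\int_{\rR^3}\langle r\rangle^{2-\varepsilon+2|\beta|}\big|(DD^\beta\phi,\partial^\beta\mathring F)\big|^2dx\le C(\mathcal E_\varepsilon,\q,\varepsilon).
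\end{equation}
Here $\mathring F$ is differentiated on each side of its jump.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{DMWY}. There, uniqueness assumes that the norm in \eqref{uniq} converges to $\|(\Ab,\Phi)\|_{S\!N_U}$. Also, the left side of \eqref{main} is bounded there with an exponent $\varepsilon_2\in(\varepsilon,1)$ in place of $\varepsilon$. Theorem \ref{T2} shows that a large charge does not force this loss.
\end{remark}

\subsection{Related results}
He \cite{He} solved the problem for small data in Lorenz gauge, following Lindblad-Schlue \cite{LSc}. Dai-Yang \cite{DY} later obtained the existence statement under weaker decay as $u\to+\infty$; we do not treat that extension. The use of the Einstein cylinder for gauge fields goes back to \cite{CBC}, and for nonlinear Goursat problems to \cite{BSZ}. See \cite{NT} for the finite energy Cauchy problem for MKG on the cylinder.

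Several of our ingredients come from \cite{DMWY}: subtracting the Coulomb field, recovering transversal derivatives on $\rI$ by transport equations and Hardy's inequality, and absorbing the charge by a weight with a large parameter. So does the idea, related to Luk's work \cite{Luk}, of bounding the solution by its data in a thin neighborhood of the initial cone. The bounded exponential factor in our weight is in the spirit of Alinhac \cite{Al}. Its square root behavior at $\rI$ corresponds to the change of parameter used by Mason-Nicolas \cite{MN}. Energy estimates with inverse square potentials near spatial infinity also appear in Kadar-Kehrberger \cite{KK}.

For smooth data we use Rendall's reduction to a Cauchy problem \cite{Re}; see also \cite{CCW}. Proposition \ref{P:EM} is the estimate of Eardley-Moncrief \cite{EM}; compare \cite{KR}. We include its proof because we need to know what its constant depends on. Uniqueness follows the relative energy method \cite{Da}.

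\subsection{Strategy for the proof}
The proof in \cite{DMWY} has three nonlinear parts: an iteration in Lorenz gauge near the light cone, and two bootstrap arguments in two exterior regions. The latter commute with conformal Killing fields and estimate each null component on spheres. We replace the estimates of all three parts by one.

Let $z$ be the distance on $\rS^3$ to spatial infinity, $\tau$ the time on the cylinder, and $\varphi$ the rescaled scalar field. Our only bootstrap assumption is the scale invariant bound
\[
z|\varphi|+z^2|(D\varphi,F)|\lesssim1,
\]
with a large constant. The Coulomb field satisfies it. Under this assumption, the fields and their covariant derivatives satisfy linear wave inequalities with potentials of size $z^{-2}$. The multiplier
\[
z^a\exp\big(R\arcsin(\tau/z)\big)\,\partial_\tau,\qquad a\ge0,
\]
absorbs every such potential when $R$ is large. Since the exponential factor is bounded above and below, no decay is lost.

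The resulting energy bound makes the bootstrap quantity H\"older continuous at $\rI$, uniformly from timelike to spatial infinity. This closes the bootstrap for large $v$. What remains is a compact part of Minkowski space, where the Eardley-Moncrief estimate applies. Beyond conformal invariance and textbook analysis, we use only the local theory of smooth semilinear hyperbolic systems.

\subsection{Organization of the paper}
Section \ref{S:prep} collects notation and identities. Sections \ref{S:null} and \ref{S:bdd} prove the a priori estimate for smooth solutions, first near null infinity and then in the remaining region. Section \ref{S:ex} proves the two theorems. Section \ref{S:app} contains the computations on $\rI$.

\section{Preparation}\label{S:prep}

\subsection{Notation and the conformal transform}
With $\arccot$ taking values in $(0,\pi)$, set
\[
s=\arccot2v,\quad y=\arccot2u,\qquad\tau=\pi-y-s,\quad\zeta=y-s,\quad z=\pi-\zeta .
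\]
Let $\Lambda=r/\sin\zeta=(\cos\tau+\cos\zeta)^{-1}$. Then
\[
g=\Lambda^{-2}\mathbf m=-d\tau^2+d\zeta^2+\sin^2\zeta\,d\omega^2
\]
is the metric of the cylinder $\rR\times\rS^3$, and Minkowski space is $\{|\tau|<z\}$. The functions $s=\frac{z-\tau}2$ and $y=\pi-\frac{z+\tau}2$ are defined on the whole cylinder and do not increase along future directed causal curves. Null infinity is $\{s=0,\ 0<y<\pi\}$. Its end $y=0$ is timelike infinity $i^+$, and its end $y=\pi$ is spatial infinity.

By conformal invariance, \eqref{MKG} is equivalent to the following system for $\varphi=\Lambda\phi$ in the metric $g$:
\begin{equation}\label{MKGc}
\nabla^\mu F_{\mu\nu}=-J_\nu:=-\Im(\varphi\overline{D_\nu\varphi}),\qquad\square_A\varphi=\varphi .
\end{equation}
Here $D=\nabla+iA$ on $\varphi$ and its derivatives, and $D=\nabla$ on $F$ and its derivatives. On the cylinder we measure tensors with the Riemannian metric $g+2d\tau^2$, which is parallel. Kato's inequality $|X|f||\le|D_Xf|$ lets us apply Sobolev inequalities with covariant derivatives.

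For $U\le0$ and $0\le\vartheta<1$, define the compact regions
\[
\rD_U=\{s\ge0,\ y\le Y\},\quad Y=\arccot2U,\qquad\rD_{U,\vartheta}=\rD_U\cap\{\tau\ge-\vartheta z\}.
\]
Thus $\rD_U$ is the closure of $\{u\ge U\}$. A \emph{regular solution} on $\rD_U$ with data $(\Ab,\Phi)$ is a smooth solution of \eqref{MKGc} which vanishes near $i^+$, and for which $A$ pulls back to $B$ and $\varphi\sin\zeta=\Phi$ on $\rI$.

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define
\[
F^0=\q\chi(\zeta)\,r^{-2}dt\wedge dr=\q\chi(\zeta)\sin^{-2}\zeta\,d\tau\wedge d\zeta .
\]
Then $|\nabla^kF^0|\lesssim z^{-2-k}$, and $F^0$ solves the free Maxwell equations outside $\{1\le\zeta\le2\}$. We shall estimate
\[
f_0=\varphi,\qquad f_1=(D\varphi,\,F-F^0),\qquad f_2=Df_1 .
\]

\subsection{The energy equality}
For a tensor $f$, with the index $i$ tangent to $\rS^3$, let
\[
\rJ[f]=\big(|Df|^2+z^{-2}|f|^2\big)\partial_\tau-2\Re\langle D_\tau f,D^if\rangle\,\partial_i .
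\]
Its divergence is $2\Re\langle D_\tau f,z^{-2}f-\square_Af\rangle+2\Re\langle[D_\tau,D_i]f,D^if\rangle$. Since $\partial_\tau$ is parallel, $[D_\tau,D_i]$ is $iF_{\tau i}$ or $0$. Hence
\begin{equation}\label{div}
|\Div\rJ[f]|\lesssim|Df|\big(|\square_Af|+(|F|+z^{-2})|f|\big).
\end{equation}
The flux of $\rJ[f]$ through a graph $\Sigma=\{\tau=h\}$ with $|\nabla h|\le1$ has the nonnegative density
\[
e_\Sigma[f]=\sum_i|D_if+(\partial_ih)D_\tau f|^2+(1-|\nabla h|^2)|D_\tau f|^2+z^{-2}|f|^2
\]
with respect to the volume of $\rS^3$. It controls the derivatives of $f$ tangent to $\Sigma$, and all derivatives where $\Sigma$ is spacelike. We put
\[
\En[\Sigma]=\sum_{k=0}^2\int_\Sigma z^{2k+\varepsilon}e_\Sigma[f_k].
\]

\subsection{Some induced formulas of the MKG equation}
Differentiating \eqref{MKGc} gives
\begin{equation}\label{wave}
\begin{aligned}
\square_AD_\nu\varphi&=2iF^\mu{}_\nu D_\mu\varphi-iJ_\nu\varphi+\Rm*D\varphi,\\
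\square F_{\mu\nu}&=-2\Im(D_\mu\varphi\overline{D_\nu\varphi})+|\varphi|^2F_{\mu\nu}+\Rm*F,\\
\square_ADf&=D\square_Af+(F+\Rm)*Df+J*f .
\end{aligned}
\end{equation}
Here $*$ denotes contractions, and $\Rm$ stands for parallel tensors coming from the curvature of $g$. The same formulas hold for \eqref{MKG} with $\Rm=0$.

On $\rI$ we use the metric $r^{-2}\mathbf m=-4\Theta\,ds\,dy+d\omega^2$, where $\Theta=\sin^{-2}\zeta$. Its scalar curvature is zero, and the corresponding scalar field is $\psi=r\phi=\varphi\sin\zeta$. Let $A_\omega$, $F_{s\omega}$ and $F_{y\omega}$ be the spherical parts of $A$, $F(\partial_s,\cdot)$ and $F(\partial_y,\cdot)$. Define $\varrho$ and $\varsigma$ by $F_{ys}=2\Theta\varrho$ and $\varsigma=\curl A_\omega$. Given $dF=0$, the MKG system is equivalent to
\begin{align}
D_yD_s\psi&=\Theta\big(D_\omega^2\psi+i\varrho\psi\big),\label{N1}\\
\partial_yF_{s\omega}&=\Theta\big(-\nabla_\omega\varrho+{}^*\nabla_\omega\varsigma+\Im(\psi\overline{D_\omega\psi})\big),\label{N2}\\
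\partial_s\varrho&=-\dv F_{s\omega}+\Im(\psi\overline{D_s\psi}),\label{N3}\\
\partial_y\varrho&=\dv F_{y\omega}-\Im(\psi\overline{D_y\psi}).\label{N4}
\end{align}
Here $D_\omega^2$ is the covariant Laplacian and ${}^*$ is the Hodge star of $\rS^2$. Integrating \eqref{N4} from $i^+$, we see that a regular solution has on $\rI$ the values
\begin{equation}\label{rho0}
\varrho_0=\dv B+\int_u^\infty\Im(\Phi\overline{\partial_u\Phi})\,du',\qquad\varsigma_0=\curl B .
\end{equation}
For general data we take \eqref{rho0} as a definition. Condition \eqref{comp} says that $(\varrho_0,\varsigma_0)\to(\q,0)$ as $u\to-\infty$.

\section{The analysis near null infinity}\label{S:null}

\subsection{The data}
On $\rI$ let $\ell=\log\tan(y/2)$, so that $2u=-\sinh\ell$ and $\partial_\ell=\sin y\,\partial_y$. A dot denotes $\partial_\ell$. Let $X^{n,k}$ be the space with norm
\[
\|h\|_{n,k}^2=\sum_{j\le n}\int_{\{u\ge U\}}m^2\|\partial_\ell^jh\|_{H^k(\rS^2)}^2\,d\ell,\qquad m^2=e^{-5\ell}+e^{(1-\varepsilon)\ell}.
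\]
We measure the data by
\[
\rN_U=\|\dot B\|_{0,6}+\|\dot B\|_{2,2}+\|\Phi\|_{1,5}+\|\Phi\|_{2,2}+\|\Phi\|_{3,0}+\|(\varrho_0-\q\chi,\varsigma_0)\|_{0,5}.
\]
For Theorem \ref{T1} alone, the values of $\q\in\rR$ and $\varepsilon\in[0,1)$ may be chosen freely. The next two claims are proved in Section \ref{S:app}.

\begin{claim}\label{C:norm}
Under the hypotheses of Theorem \ref{T1}, $\rN_U<\infty$ for every $U\le0$. Under those of Theorem \ref{T2}, $\sup_U\rN_U\le C(\mathcal E_\varepsilon,\q,\varepsilon)$.
\end{claim}

In the rest of this section we consider a regular solution on $\rD_U$ with $\rN_U\le N$. We write $\rD=\rD_{U,\vartheta}$ and $\rC_{s_0}=\rD\cap\{s=s_0\}$. Constants may depend on $N,\q,\varepsilon,\vartheta$, but not on $U$.

\begin{claim}\label{C:flux}
The flux through null infinity satisfies $\En[\rC_0]\lesssim1$.
\end{claim}

\subsection{The bootstrap ansatz and the energy estimate}
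The bootstrap ansatz is
\begin{equation}\label{boot}
z|f_0|+z^2|f_1|\le K .
\end{equation}

\begin{lemma}\label{L:en}
Let $\Sigma$ be a level set of $s$ or of $t$. If \eqref{boot} holds on the part of $\rD$ to the future of $\Sigma$, then $\En[\Sigma\cap\rD]\le C_K$.
\end{lemma}

\begin{proof}
By \eqref{boot} we have $|\varphi|\lesssim_Kz^{-1}$ and $|(D\varphi,F)|\lesssim_Kz^{-2}$. Also $|\nabla F|\lesssim|f_2|+z^{-3}$. Consider the first two equations of \eqref{wave} and their first derivatives. Each product in them contains at most one factor $D^2\varphi$ or $\nabla F$. Subtracting $F^0$ produces a smooth source supported in $\{1\le\zeta\le2\}$. Using the last formula of \eqref{wave} when $k=2$, we obtain
\begin{equation}\label{lin}
|\square_Af_k|\lesssim_K1+\sum_{j\le k}z^{j-k-2}|f_j|,\qquad k=0,1,2 .
\end{equation}

Write $\eta=\tau/z\in[-\vartheta,1]$ and $\gamma=\sqrt{1-\eta^2}$. For $R\ge10/(1-\vartheta)$ define
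\[
\kappa_k=z^{2k+\varepsilon}e^{R\arcsin\eta},\qquad b_k=z^{-1}\kappa_k\big(\gamma|Df_k|^2+\gamma^{-1}z^{-2}|f_k|^2\big).
\]
With $a=2k+\varepsilon\in[0,5]$ we have
\[
\partial_\tau\kappa_k=\frac{\kappa_k}{\gamma z}R,\qquad\partial_z\kappa_k=\frac{\kappa_k}{\gamma z}(a\gamma-R\eta).
\]
Now $R+(a\gamma-R\eta)\ge R(1-\eta)$ and $R-(a\gamma-R\eta)\ge\frac12R(1+\eta)$. Therefore $R-|a\gamma-R\eta|\ge\frac14R\gamma^2$. The spatial part of $\rJ[f]$ has length at most $|Df|^2$, so the derivative of $\kappa_k$ along $\rJ[f_k]$ satisfies
\[
\rJ[f_k]\kappa_k\ge\tfrac14R\,b_k .
\]
On the other hand, \eqref{div}, \eqref{lin} and the Cauchy-Schwarz inequality give
\[
\kappa_k|\Div\rJ[f_k]|\lesssim_K\frac{\gamma\kappa_k}z|Df_k|^2+\frac{z\kappa_k}\gamma\Big(1+\sum_{j\le k}z^{2j-2k-4}|f_j|^2\Big)\le\sum_{j\le k}b_j+\frac{z\kappa_k}\gamma,
\]
with a constant independent of $R$. We fix $R$ large in terms of $K$ and sum over $k$. This yields
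\[
\Div\sum_{k\le2}\kappa_k\rJ[f_k]\ge-C_K\gamma^{-1}.
\]
The right side is integrable, since $\int_{-z}^z\gamma^{-1}d\tau=\pi z$. For the same reason $\kappa_k\in C^0\cap W^{1,1}(\rD)$. Integrate over the part of $\rD$ to the future of $\Sigma$. Its future boundary is $\rC_0$, and its past boundary is a $1$-Lipschitz graph containing $\Sigma\cap\rD$. Since $\kappa_k\approx_Kz^{2k+\varepsilon}$, the lemma follows from Claim \ref{C:flux}.
\end{proof}

\subsection{Close of the bootstrap ansatz}

\begin{proposition}\label{P:strip}
There are $K$ and $\delta>0$, depending only on $N,\q,\varepsilon,\vartheta$, such that \eqref{boot} holds on $\rD\cap\{s\le\delta\}$.
\end{proposition}

\begin{proof}
Suppose that \eqref{boot} holds on $\rD\cap\{s\le s_0\}$, where $s_0\le\frac14$. Let $p\in\rC_{s_0}$ and $\lambda=z(p)$. Since $\tau>-z$, we have $s_0\le\lambda$.

For $s\le s_0$, the cone $\rC_s$ is the graph of $\tau=z-2s$ over the cap $\{z\ge z_s\}\subset\rS^3$, where
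\[
z_s=\max\{2s/(1+\vartheta),\ s+\pi-Y\}\le z_{s_0}<2 .
\]
The projection of $p$ therefore lies in a closed ball $\mathcal B\subset\{z\ge z_{s_0}\}$ of radius $\lambda/10$. On $\mathcal B$ we have $z\approx\lambda$. We regard all fields as functions on $[0,s_0]\times\mathcal B$. Lemma \ref{L:en} and Sobolev's inequality give
\begin{equation}\label{L6}
\|f_k(s)\|_{L^6(\mathcal B)}\lesssim_K\lambda^{-k-\varepsilon/2},\qquad0\le s\le s_0,\quad k\le2 .
\end{equation}
Hence $w=\lambda|f_0|+\lambda^2|f_1|$ satisfies
\[
\lambda^{-1}\|w(s)\|_{L^6}+\|\nabla w(s)\|_{L^6}+\|\partial_sw(s)\|_{L^6}\lesssim_K\lambda^{-\varepsilon/2}.
\]
We use the Gagliardo-Nirenberg inequality on $\mathcal B$,
\[
\|h\|_{L^\infty}^2\lesssim\|h\|_{L^6}\big(\|\nabla h\|_{L^6}+\lambda^{-1}\|h\|_{L^6}\big).
\]
For $h=w(s_0)-w(0)$ we have $\|h\|_{L^6}\lesssim_Ks_0\lambda^{-\varepsilon/2}$, and so $\|h\|^2_{L^\infty}\lesssim_Ks_0\lambda^{-\varepsilon}\le s_0^{1-\varepsilon}$. At $s=0$, the bound \eqref{L6} follows from Claim \ref{C:flux} alone. Thus $\|w(0)\|_{L^\infty}^2\lesssim\lambda^{1-\varepsilon}\lesssim1$, independently of $K$. We conclude that
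\[
z|f_0|+z^2|f_1|\le K_0+C_Ks_0^{(1-\varepsilon)/2}\qquad\text{on }\rC_{s_0},
\]
where $K_0$ does not depend on $K$. Take $K=K_0+2$, and then $\delta\le\frac14$ with $C_K\delta^{(1-\varepsilon)/2}\le1$. Continuity in $s_0$ finishes the proof.
\end{proof}

\section{The analysis in bounded region}\label{S:bdd}

\subsection{The Eardley-Moncrief estimate}
In this subsection we use Cartesian components on Minkowski space.

\begin{proposition}\label{P:EM}
Let $1\le b\le b_0$ and $t_1\le b$. Let $(A,\phi)$ be a smooth solution of \eqref{MKG} on $\{0\le t\le t_1,\ |x|\le b-t\}$ with
\[
\sum_{|\beta|\le2}\|D^\beta(\phi,D\phi,F)(0)\|_{L^2(|x|\le b)}\le M .
\]
Then $|(\phi,D\phi,F)|\le C(M,b_0)$. Moreover, smooth Cauchy data on $\{|x|\le b\}$ which satisfy the Gauss law have a smooth solution with $A_0=0$ on $\{t\ge0,\ |x|<b-t\}$.
\end{proposition}

\begin{proof}
Let $\Psi=(D\phi,F)$ and $n(t)=\sup_x|\Psi(t,x)|$. By the Sobolev and trace inequalities, $\phi$ and $\Psi$ are bounded at $t=0$, and $D\Psi(0)$ is bounded in $L^2$ of every sphere in the initial ball.

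Fix a point $p=(t,x_0)$ and take polar coordinates centered at $x_0$. Let $\mathcal K$ be the solid backward cone from $p$ to the initial slice. Let $\rC$ be its lateral boundary, with measure $r^2drd\omega$. Write $\rho=F(\partial_t,\partial_r)$, $\sigma=F(e_1,e_2)$ and $\Psi^\sharp=(D_{\Lb}\phi,\slashed D\phi,\ab,\rho,\sigma)$, where a slash denotes the components along $e_1,e_2$. Conservation of energy bounds $\Psi^\sharp$ in $L^2(\rC)$ and $\Psi$ in $L^2(\mathcal K)$. Sobolev's inequality on $\rC$, applied to $(|\phi|-\sup|\phi(0)|)_+$, then bounds $\phi$ in $L^4(\rC)$. Since $\mathcal K$ is foliated by such cones,
\begin{equation}\label{E0}
\big\||\Psi^\sharp|+|\phi|^2\big\|_{L^2(\rC)}+\big\||\Psi|+|\phi|^2\big\|_{L^2(\mathcal K)}\lesssim1 .
\end{equation}
In the null frame, each term of $F^\mu{}_\nu D_\mu\phi$ and of $\Im(D_\mu\phi\overline{D_\nu\phi})$ has a factor from $\Psi^\sharp$. So \eqref{wave} gives
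\begin{equation}\label{null}
|\square_A\Psi|\lesssim(|\Psi^\sharp|+|\phi|^2)|\Psi| .
\end{equation}
The flat version of \eqref{div}, without the terms in $z^{-2}$, now implies
\begin{equation}\label{E1}
\|\slashed D\Psi\|_{L^2(\rC)}\lesssim1+\big\|(|\Psi|+|\phi|^2)\Psi\big\|_{L^1_tL^2_x(\mathcal K)}\lesssim1+\|n\|_{L^2(0,t)} .
\end{equation}

Choose the radial gauge centered at $p$, so that $A_{\Lb}=0$ on $\rC$. Then $\Lb(r\slashed A)=r\ab$, and Hardy's inequality gives $\|r^{-1}\slashed A\|_{L^2(\rC)}\le2\|\ab\|_{L^2(\rC)}$. For a component $f$ of $D\phi$ we have
\[
\Lb D_L(rf)=r\big(\slashed D^2f+i\rho f-\square_Af\big),\qquad\int_{\rS^2}\slashed D^2f\,d\omega=i\int_{\rS^2}\slashed A\cdot\slashed Df\,d\omega .
\]
The same holds for a component of $F$, without the terms in $\rho$ and $\slashed A$. Integrate the first identity against $drd\omega$. At the vertex $D_L(rf)=f(p)$, and the term on the initial sphere is bounded. By \eqref{E0}--\eqref{E1},
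\[
|\Psi(p)|\lesssim1+\|r^{-1}\slashed A\|_{L^2(\rC)}\|\slashed D\Psi\|_{L^2(\rC)}+\big\||\Psi^\sharp|+|\phi|^2\big\|_{L^2(\rC)}\|r^{-1}\Psi\|_{L^2(\rC)}\lesssim1+\|n\|_{L^2(0,t)}.
\]
Gronwall's inequality bounds $n$, and integration in $t$ bounds $|\phi|$.

For the last statement, write $P=D\phi$. Then
\begin{equation}\label{sym}
\begin{gathered}
D_t\phi=P_0,\qquad D_tP_0=D^jP_j,\qquad D_tP_j=D_jP_0+iF_{0j}\phi,\\
\partial_tF_{0j}=\partial^kF_{kj}+\Im(\phi\overline{P_j}),\qquad\partial_tF_{jk}=\partial_jF_{0k}-\partial_kF_{0j}.
\end{gathered}
\end{equation}
Together with $A_0=0$ and $\partial_tA_j=F_{0j}$, this is a semilinear symmetric hyperbolic system for $(A,\phi,P,F)$. Differentiation in $t$ shows that it preserves $P=D\phi$, $F=dA$ and the Gauss law. Its smooth solutions continue in the domain of dependence as long as they stay bounded, and the estimate above provides the bound.
\end{proof}

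\subsection{The estimate in the whole region}

\begin{proposition}\label{P:ap}
Consider a regular solution on $\rD_U$ with $\rN_U\le N$. For every level set $\Sigma$ of $s$ or of $t$,
\[
\sup_{\rD_{U,\vartheta}}\big(z|f_0|+z^2|f_1|\big)+\En[\Sigma\cap\rD_{U,\vartheta}]\le C(N,\q,\varepsilon,\vartheta).
\]
\end{proposition}

\begin{proof}
Take $\delta$ from Proposition \ref{P:strip}, and $T\ge1$ with $\{t\ge T\}\subset\{s<\delta\}$. The set $\{s\ge\delta,\ \tau\ge-\vartheta z\}$ is compact in Minkowski space, so it lies in $\{u\ge U_0\}$ for some $U_0=U_0(\delta,\vartheta)\le0$.

Consider the ball $\{t=T,\ u\ge\max\{U,U_0\}\}$, whose radius is between $T$ and $T-2U_0$. Lemma \ref{L:en} bounds the norms required by Proposition \ref{P:EM} on it. Its past domain of dependence contains $\rD_{U,\vartheta}\cap\{s\ge\delta\}$. Applying Proposition \ref{P:EM} backward in time, we get \eqref{boot} on all of $\rD_{U,\vartheta}$, with a larger $K$. A second use of Lemma \ref{L:en} bounds the fluxes.
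\end{proof}

\section{The existence and uniqueness}\label{S:ex}

\subsection{The existence for smooth data}

\begin{proposition}\label{P:sm}
If $\Ab,\Phi\in C_c^\infty(\rR\times\rS^2)$, then for every $U\le0$ there is a regular solution on $\rD_U$ with these data.
\end{proposition}

\begin{proof}
We solve the equations to infinite order on $\rI$, and then remove the error.

\Part1{The formal solution}
We look for power series in $s$ with $A_s=0$, and with $(A_y,A_\omega,\psi,\varrho)=(0,B,\Phi,\varrho_0)$ at $s=0$. In this gauge
\begin{equation}\label{gauge}
F_{s\omega}=\partial_sA_\omega,\qquad\partial_sA_y=-2\Theta\varrho .
\end{equation}
Suppose that the coefficients of order less than $j$ are known. Apply $\partial_s^{j-1}$ to \eqref{N1} and \eqref{N2}, and integrate from $y=0$. This determines $\partial_s^j\psi$ and $\partial_s^jA_\omega$ at $s=0$. Then \eqref{N3} and \eqref{gauge} determine $\partial_s^j\varrho$ and $\partial_s^jA_y$. All coefficients vanish for $y\le c$, where $c>0$ depends only on the support of the data.

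Fix $Y<Y'<\pi$. By Borel's lemma there is a smooth pair $(A^0,\varphi^0)$ on the cylinder with these Taylor series on $\{s=0,\ y\le Y'\}$. We take it compactly supported in $\{y\ge c,\ 0<\zeta<\pi\}$. It satisfies \eqref{N1}--\eqref{N3} to infinite order on $\{s=0,\ y\le Y'\}$.

It also satisfies \eqref{N4} to infinite order. Indeed, in the metric $r^{-2}\mathbf m$, the Maxwell error $E_\nu=\nabla^\mu F_{\mu\nu}+\Im(\psi\overline{D_\nu\psi})$ of any pair obeys
\[
\dv E_\omega-(2\Theta)^{-1}(\partial_sE_y+\partial_yE_s)=\nabla^\nu E_\nu=\Im(\psi\overline{\square_A\psi}).
\]
Hence $\partial_sE_y=O(s^\infty)$, and $E_y=0$ at $s=0$ by \eqref{rho0}.

\Part2{The solution near $\rI$}
Let $\rM(A,\varphi)=(\nabla^\mu F_{\mu\nu}+J_\nu,\ \square_A\varphi-\varphi)$ and $\rM^0=\rM(A^0,\varphi^0)$. Take a smooth function $\chi_1(y)$ equal to $1$ for $y\le Y$ and supported in $\{y<Y'\}$. Set
\[
\mathcal R_\delta=\mathbf 1_{\{s>0\}}\big(1-\chi(s/\delta)\big)\chi_1(y)\,\rM^0 .
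\]
By Part 1, $\mathcal R_\delta$ is smooth and tends to zero in every $C^k$ as $\delta\to0$. Consider the Cauchy problem
\begin{equation}\label{red}
\rM(A^0+a,\varphi^0+f)+(d\Div a,\,0)=\rM^0-\mathcal R_\delta
\end{equation}
for $(a,f)$, with zero data at $\tau=\pi$. This is a semilinear wave system, and it has the zero solution when $\mathcal R_\delta=0$. By Cauchy stability, it has a smooth solution on $[-\pi,\pi]\times\rS^3$ when $\delta$ is small. By finite speed of propagation, $(a,f)=0$ on $\{s\le0\}\cup\{y\le c\}$.

On $\rD_U\cap\{s\le\delta\}$ the right side of \eqref{red} vanishes. The scalar equation then holds there, so the current is conserved. Taking the divergence of the Maxwell part gives $\square\Div a=0$. Since $\Div a=0$ for $s\le0$, it vanishes on $\rD_U\cap\{s\le\delta\}$. Thus $(A^0+a,\varphi^0+f)$ solves \eqref{MKGc} on this set, with the required data.

\Part3{The continuation}
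For large $T$ this set contains $\{t\ge T-1,\ u\ge U\}$. We make $A_0=0$ near $t=T$ by a gauge transformation supported in $|t-T|<1$. Proposition \ref{P:EM}, applied backward from $t=T$, extends the solution to $\{u>U\}$. Starting with $U-1$ in place of $U$ gives a regular solution on $\rD_U$.
\end{proof}

\subsection{The existence part of Theorem \ref{T1}}\label{SS:lim}
We cut off and mollify $\dot B$ and $\Phi$. This gives data $(\Ab^n,\Phi^n)\in C_c^\infty$ which converge, for every $U$, in the first five norms of $\rN_U$. By \eqref{rho0} and Lemma \ref{L:tool}, $B^n\to B$ in $X^{1,6}$ and $(\varrho_0^n,\varsigma_0^n)\to(\varrho_0,\varsigma_0)$ in $X^{1,5}$. In particular $\rN_U^n\to\rN_U$ for each $U$, and $(B^n,\Phi^n)/\sin y$ converges uniformly on $\{u\ge U\}$. The approximate data need not satisfy \eqref{comp}.

Let $(A^n,\varphi^n)$ be a regular solution on $\rD_{-n}$ with these data. A gauge transformation which is trivial on $\rI$ makes $A^n_\tau=0$. Then, as $1$-forms on $\rS^3$,
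\begin{equation}\label{An}
A^n(\tau)=B^n+\int_z^\tau F^n(\partial_\tau,\cdot)\,d\tau' .
\end{equation}
Put $W^n=(\varphi^n,D\varphi^n,F^n)$. Any compact subset of $\{-z<\tau\le z\}$ lies in some $\rD_{U,\vartheta}$, away from its past boundary. By Proposition \ref{P:ap} and Sobolev's inequality on the cones $\rC_s$, the sequence $W^n$ is bounded on this subset and $DW^n$ is bounded in $L^6$. By \eqref{An}, $A^n$ is bounded too. So $W^n$ is locally bounded in $W^{1,6}\subset C^{1/3}$, up to $\rI\cup\{i^+\}$.

A subsequence of $W^n$ therefore converges locally uniformly on $\{-z<\tau\le z\}$, and by \eqref{An} so does $A^n$. The limit solves \eqref{MKGc}, and $(A,\varphi,D\varphi,F)$ is continuous up to $\rI\cup\{i^+\}$. On $\rI$, the form $A$ pulls back to $B$, and $(\psi,r\ab,\varrho,\varsigma)=(\Phi,\Ab,\varrho_0,\varsigma_0)$. This gives \eqref{rad} with locally uniform convergence. \qed

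\subsection{Proof of Theorem \ref{T2}}
By Claim \ref{C:norm} there is $N=N(\mathcal E_\varepsilon,\q,\varepsilon)$ such that, for each $U$, we have $\rN_U^n\le N$ for large $n$. Proposition \ref{P:ap} with $\vartheta=0$ then gives, for the $n$-th solution,
\[
\int_{\{\tau=0,\ r\le-2U\}}z^{\varepsilon-2}S^2\,d\mathrm{vol}_{\rS^3}\le C,\qquad S=\sum_{j\le3}z^j|D^j\varphi|+\sum_{j\le2}z^{j+1}|\nabla^j(F-F^0)|,
\]
with $C$ independent of $U$.

On $\{\tau=0\}=\{t=0\}$ we have $\langle r\rangle\approx z^{-1}$, $\Lambda\approx z^{-2}$, $dx=\Lambda^3d\mathrm{vol}_{\rS^3}$ and $|\nabla^j\log\Lambda|\lesssim z^{-j}$ for $j\ge1$. The connections of $g$ and $\mathbf m$ differ by terms linear in $\nabla\log\Lambda$. On this slice, the Cartesian norm of a covariant $k$-tensor is $\Lambda^{-k}$ times its norm on the cylinder. Hence
\[
\langle r\rangle^{1+|\beta|}\big|\big(DD^\beta\phi,\partial^\beta(F-F^0)\big)\big|\lesssim z^2S,\qquad|\beta|\le2 .
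\]
The forms $F-F^0$ and $\mathring F$ differ by a fixed piecewise smooth form, supported in a compact annulus of the slice. This proves \eqref{main} on $\{r\le-2U\}$ for the $n$-th solution.

Since $A^n$ and $W^n$ converge locally uniformly, the spatial covariant derivatives of $W^n$ of order at most two converge weakly in $L^2_{loc}$ on each slice $\{t=\mathrm{const}\}$. Time derivatives reduce to spatial ones by \eqref{sym}. Letting $n\to\infty$ and then $U\to-\infty$, we obtain \eqref{main}.

Finally, \eqref{main} and Sobolev's inequality give $|\mathring F|\lesssim r^{-(5-\varepsilon)/2}=o(r^{-2})$ on $\{t=0\}$. By the Gauss law, the total charge is $\q$. \qed

\subsection{The uniqueness part of Theorem \ref{T1}}
Let $(A,\varphi)$ be the solution of Section \ref{SS:lim}, for which $A_\tau=0$. Let $(A',\varphi')$ be a solution satisfying \eqref{rad} and \eqref{uniq}. Fix $U\le0$, and choose $v_n\to\infty$ along which the norms in \eqref{uniq} are bounded. Put
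\[
\Omega_n=\{u\ge U,\ v\le v_n\},\qquad\Gamma_n=\{u\ge U,\ v=v_n\}.
\]

\Part1{The convergence of the data on $\Gamma_n$}
Contract $\Omega_n$ to $\Gamma_n$ along $\partial_\tau$, and then to the vertex of $\Gamma_n$ along the generators. The homotopy formula of Poincar\'e's lemma gives a continuous potential $A'_n$ of $F'$. Its $\tau$-component vanishes, and its pullback to $\Gamma_n$ is
\[
B_n'=-\int_u^{v_n}r\ab'\,du' .
\]
We have $A_n'=A'-d\xi_n$, where $\xi_n\in C^1$ is determined up to a constant. Let $\varphi_n'=e^{i\xi_n}\varphi'$, and let $\psi_n'=\varphi_n'\sin\zeta$ on $\Gamma_n$. Both $B_n'$ and $\psi_n'$ vanish at the vertex.

Converting covariant derivatives to ordinary ones by \eqref{cov} below, we obtain from \eqref{uniq}
\[
\int_U^{v_n}\Big(\langle u\rangle^6\|\partial_u(B_n',\psi_n')\|_{H^5(\rS^2)}^2+\|\partial_u^2(B_n',\psi_n')\|_{L^2(\rS^2)}^2\Big)du\lesssim1 .
\]
Extend $(B_n',\psi_n')$ by zero to $u>v_n$. By Rellich's theorem, a subsequence of $\partial_u(B_n',\psi_n')$ converges in $L^2(\langle u\rangle^2du;H^2)$. Equivalently, $(B_n',\psi_n')$ converges in $H^1_y(0,Y;H^2)$.

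By \eqref{rad}, the limit of $B_n'$ is $B$. So $d(\xi_n|_{\Gamma_n})=A'|_{\Gamma_n}-B_n'\to0$ in $L^1_{loc}$. We choose the constants so that $\xi_n|_{\Gamma_n}\to0$ in $L^1_{loc}$. Then the limit of $\psi_n'$ is $\Phi$.

Now parametrize $\Gamma_n$ by $(\zeta,\omega)$. This translates $y$ by $\arccot2v_n\to0$, so the convergence in $H^1_\zeta H^2_\omega$ persists. We use Hardy's inequality $\|h/\zeta\|_{L^2}\le2\|\partial_\zeta h\|_{L^2}$ for $h(0)=0$, and \eqref{N4} for $\varrho$. They show that the quantities
\begin{equation}\label{tan}
D_y\psi,\qquad F_{y\omega},\qquad(\psi,A_\omega,D_\omega\psi,\varrho,\varsigma)/\sin\zeta
\end{equation}
of $(A_n',\varphi_n')$ on $\Gamma_n$ converge in $L^2(d\zeta d\omega)$ to those of $(A,\varphi)$ on $\rI$.

\Part2{The relative energy}
On $\Omega_n$, write $D'=\nabla+iA_n'$ and set
\[
a=A_n'-A,\qquad f=\varphi_n'-\varphi,\qquad p=D'\varphi_n'-D\varphi,\qquad G=F'-F .
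\]
Then $\partial_\tau a=G(\partial_\tau,\cdot)$, $\partial_\tau f=p_\tau$, $dG=0$, and
\begin{align*}
D'^\mu p_\mu&=f-ia^\mu D_\mu\varphi,\\
D'_\mu p_\nu-D'_\nu p_\mu&=iG_{\mu\nu}\varphi_n'+iF_{\mu\nu}f-i(a_\mu D_\nu\varphi-a_\nu D_\mu\varphi),\\
\nabla^\mu G_{\mu\nu}&=-\Im(\varphi_n'\overline{p_\nu})-\Im(f\overline{D_\nu\varphi}).
\end{align*}
Consider the tensor
\[
Q_{\mu\nu}=G_{\mu\lambda}G_\nu{}^\lambda-\tfrac14g_{\mu\nu}G_{\lambda\iota}G^{\lambda\iota}+\Re(\overline{p_\mu}p_\nu)-\tfrac12g_{\mu\nu}\overline{p^\lambda}p_\lambda .
\]
Its divergence is
\[
\nabla^\mu Q_{\mu\nu}=G_\nu{}^\lambda\nabla^\mu G_{\mu\lambda}+\Re\big(p_\nu\overline{D'^\mu p_\mu}\big)+\Re\big(\overline{p^\mu}(D'_\mu p_\nu-D'_\nu p_\mu)\big).
\]
The two terms containing $\varphi_n'$ add up to $-(G_{\nu\mu}+G_{\mu\nu})\Im(\varphi_n'\overline{p^\mu})=0$. The remaining coefficients involve only $F$ and $D\varphi$, which are bounded on $\rD_U$.

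So the current $-Q^\mu{}_\tau\partial_\mu+(|a|^2+|f|^2)\partial_\tau$ has divergence $O(|(a,f,p,G)|^2)$, uniformly in $n$. Its $\tau$-component is comparable to $|(a,f,p,G)|^2$, and its flux through $\{u=U\}$ is nonnegative.

Its flux through $\Gamma_n$ involves only $a$, $f$, the tangential part of $p$, and the components of $G$ other than $G_{s\omega}$. This flux tends to zero, by the convergence of \eqref{tan} and the uniform continuity of $(A,\varphi,D\varphi,F)$ on $\rD_U$. Gronwall's inequality, backward in $\tau$, gives
\[
\|(a,f,p,G)\|_{L^2(\Omega_n)}\to0 .
\]

As $U$ is arbitrary, $F'=F$ on $\rR^{1+3}$. Hence $A'-A=d\xi$ for some $\xi\in C^1$. On $\{u>U\}$ we have $d(\xi_n-\xi)\to0$ and $e^{i\xi_n}\varphi'\to\varphi$ in $L^2_{loc}$. Therefore $\varphi=e^{i(\xi+c_U)}\varphi'$ there, with a real constant $c_U$. If $\varphi\not\equiv0$, then $e^{ic_U}$ is independent of $U$ for large $-U$. If $\varphi\equiv0$, then $\varphi'\equiv0$. In both cases the two solutions are gauge equivalent. \qed

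\section{Appendix}\label{S:app}

\subsection{Technical tools}

\begin{lemma}\label{L:tool}
The following hold, with constants independent of $U\le0$ except where stated.
\begin{enumerate}
\item $\sup_\ell m\|h\|_{H^k}\lesssim\|h\|_{1,k}$. Also $X^{1,k'}\cdot X^{n,k}\subset X^{n,k}$ for $n\le1$ and $k'\ge\max\{k,2\}$.
\item Multiplication by $B$ is bounded on $X^{n,k}$ for $n\le1$, $k\le6$, and for $n,k\le2$. Its norm is at most $C(\|\dot B\|_{0,6}+\|\dot B\|_{2,2})$.
\item If $j\in\{1,2\}$ and $h$ vanishes near $i^+$, then $\|h\|_{2,k}\lesssim\|(\partial_\ell-j\cos y)h\|_{1,k}$.
\item If $h\to0$ as $\ell\to-\infty$, then $\|h\|_{0,k}\le C_U\|\dot h\|_{0,k}$. If also $h\to0$ as $\ell\to+\infty$, this inequality holds on the whole line.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Sobolev's inequality in $\ell$, from $m\ge1$, and from $H^{k'}\cdot H^k\subset H^k$ on $\rS^2$.

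For (2), note that $m^{-1}\in L^2(\rR)$ because $\varepsilon<1$. So $\sup_\ell\|B\|_{H^6}\lesssim\|\dot B\|_{0,6}$. When a derivative $\partial_\ell$ falls on $B$, we put the other factor in $L^\infty_\ell H^k$ by (1).

For (3), let $G=(\partial_\ell-j\cos y)h$. Then $h(\ell)=\int_{-\infty}^\ell(\sin y/\sin y')^jG(\ell')\,d\ell'$. The function $m\sin^jy$ is comparable to $e^{(j-5/2)\ell}$ for $\ell\le0$, and to $e^{((1-\varepsilon)/2-j)\ell}$ for $\ell\ge0$. Both exponents are at most $-\frac12$. Hence
\[
m\|h\|_{H^k}(\ell)\lesssim\int_{-\infty}^\ell e^{-(\ell-\ell')/2}\,m\|G\|_{H^k}(\ell')\,d\ell' .
\]
Young's inequality bounds $\|h\|_{0,k}$, and the equation then bounds the derivatives.

Item (4) is proved in the same way. In its second case, we integrate from $+\infty$ on the half line $\ell\ge0$.
\end{proof}

For the indices in item (2), we deduce
\begin{equation}\label{cov}
\|h\|_{n,k+1}\lesssim\|D_\omega h\|_{n,k}+\|h\|_{n,k},
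\end{equation}
with a constant depending on the norms of $\dot B$. The same proof works on an $\ell$-interval of length at least one, if $B$ vanishes at its left end.

\subsection{Proof of Claim \ref{C:norm}}
We have $\partial_\ell=-\frac12\langle2u\rangle\partial_u$ and $\dot B=-\frac12\langle2u\rangle\Ab$. The measure $m^2d\ell$ is comparable to $\langle u\rangle^4du$ for $u\ge0$, and to $\langle u\rangle^{-\varepsilon}du$ for $u\le0$. So the hypotheses bound the norms of $\dot B$ in $\rN_U$ directly, and those of $\Phi$ by repeated use of \eqref{cov}. By \eqref{rho0},
\begin{equation}\label{drho}
\dot\varrho_0=\dv\dot B-\Im(\Phi\overline{\dot\Phi})\quad\text{and}\quad\dot\varsigma_0=\curl\dot B\quad\text{are bounded in }X^{0,5}\cap X^{1,1}.
\end{equation}
Lemma \ref{L:tool}(4) now bounds $(\varrho_0-\q\chi,\varsigma_0)$ in $X^{0,5}$. Under the hypotheses of Theorem \ref{T2}, this pair tends to zero at both ends, so all the bounds hold on the whole line. \qed

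\subsection{Proof of Claim \ref{C:flux}}
The flux is gauge invariant. We may therefore assume that $A_s=0$ near $\rI$, without changing the data. In what follows, membership in a space includes a bound in terms of $N,\q,\varepsilon$. Define
\[
(\Phi_j,B_j,\varrho_j,\varsigma_j)=\sin^jy\ \partial_s^j(\psi,A_\omega,\varrho,\varsigma)\big|_{s=0}.
\]

\Part1{The transversal derivatives}
By \eqref{drho} and the definition of $\rN_U$, both $\varrho_0-\q\chi$ and $\varsigma_0$ lie in $X^{1,5}\cap X^{2,1}$. At $s=0$, equations \eqref{N1} and \eqref{N2} read
\begin{align*}
(\partial_\ell-\cos y)\Phi_1&=\mathcal G:=D_\omega^2\Phi+i\varrho_0\Phi\in X^{1,3},\\
(\partial_\ell-\cos y)B_1&=\mathcal H:=-\nabla_\omega\varrho_0+{}^*\nabla_\omega\varsigma_0+\Im(\Phi\overline{D_\omega\Phi})\in X^{1,4}.
\end{align*}
Lemma \ref{L:tool} gives $\Phi_1\in X^{2,3}$ and $B_1\in X^{2,4}$. By \eqref{N3}, the functions $\varrho_1=-\dv B_1+\Im(\Phi\overline{\Phi_1})$ and $\varsigma_1=\curl B_1$ lie in $X^{1,3}$.

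Differentiating \eqref{N1} and \eqref{N2} once in $s$, and using \eqref{gauge}, we find
\begin{align*}
(\partial_\ell-2\cos y)\Phi_2&=2\mathcal G\cos y+D_\omega^2\Phi_1+2iB_1\cdot D_\omega\Phi+i(\dv B_1+\varrho_1)\Phi+3i\varrho_0\Phi_1,\\
(\partial_\ell-2\cos y)B_2&=2\mathcal H\cos y-\nabla_\omega\varrho_1+{}^*\nabla_\omega\varsigma_1+\Im\big(\Phi_1\overline{D_\omega\Phi}+\Phi\overline{D_\omega\Phi_1}\big)-|\Phi|^2B_1 .
\end{align*}
Both right sides lie in $X^{1,1}$, so $\Phi_2,B_2\in X^{1,1}$. Finally, $dF=0$ gives $\sin^2y\,\partial_sF_{y\omega}=\mathcal H+2\nabla_\omega\varrho_0\in X^{1,4}$ at $s=0$.

\Part2{The flux}
Let $Z$ range over $\sin\zeta\,\partial_s$, $\sin\zeta\,\partial_y$ and the rotations of $\rS^2$. Only the first of these is transversal to $\rI$. The norm of a covariant $k$-tensor is comparable to $\sin^{-k}\zeta$ times the size of its $Z$-components. Each $\nabla_ZZ'$ is a combination of the fields $Z$, with coefficients smooth on $[0,\pi]_\zeta\times\rS^2$. Moreover, on $\rI$,
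\[
z^{2j-2+\varepsilon}\sin^{-2j}y\,dy\lesssim m^2d\ell\qquad\text{for }0\le j\le3 .
\]
In the top order terms of $\En[\rC_0]$, one derivative is tangential. It therefore suffices to bound the following in $X^{0,0}$:
\begin{enumerate}
\item[(a)] $Z_1\cdots Z_j\big((F-F^0)(Z,Z')\big)$ for $j\le2$, with at most one $Z_i$ transversal;
\item[(b)] $D_{Z_1}\cdots D_{Z_j}\psi$ for $j\le3$, with at most two $Z_i$ transversal.
\end{enumerate}

On $\rI$, the components in (a) are given by $\dot B$, $B_1$, $\varrho_0-\q\chi$ and $\varsigma_0$, which lie in $X^{2,0}\cap X^{1,2}$. By Part 1, their first transversal derivatives lie in $X^{1,1}$. This bounds (a). It also shows that $F(Z,Z')$ is bounded on $\rI$.

In (b) we reorder the derivatives, so that the transversal ones act first and the rotations last. The ordered terms are combinations of $D_\omega^\beta\partial_\ell^n\Phi_j$ with $|\beta|+n+j\le3$ and $j\le2$. These are controlled by Part 1 and the definition of $\rN_U$. The commutators add terms of lower order, together with the terms
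\[
F(Z,Z')\psi,\qquad F(Z,Z')D_{Z''}\psi,\qquad Z''\big(F(Z,Z')\big)\psi .
\]
These lie in $X^{0,0}$ by (a), because $\psi$, $F(Z,Z')$ and $Z''(F^0(Z,Z'))$ are bounded. \qed

\end{document}
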